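\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\jy}{\langle y\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Blow-up of electro-kinetic flows]{Finite time blow-up of electro-kinetic flows with variable diffusivities in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier-Stokes-Nernst-Planck-Poisson system with diffusivities that depend on the composition of the solution. We construct smooth diffusivities, bounded from above and below, for which smooth data lead to self-similar blow-up of the concentrations in finite time, at any prescribed interior point of any smooth bounded domain. There is no external force, all ions carry the same charge, and the data which blow up are dense in $L^2_\sigma\times L^1_+$. If the diffusivity may depend on time and position, a single ionic species suffices. The case of many species with constant diffusivities is not settled.
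\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ions dissolved in a liquid diffuse, migrate in their own electric field, and drag the liquid along. This is the mechanism of electro-osmosis and electrophoresis. In narrow channels the solution is far from neutral, and it may contain little else than the counter-ions of the charged walls. The standard description couples the Nernst-Planck equations to the Poisson and Navier-Stokes equations.

Bothe, Fischer and Saal \cite{BFS} proved that this system has local strong solutions in every dimension, and that in two dimensions they are global and converge to equilibrium. They observed that in three dimensions the Nernst-Planck equations are an obstacle in their own right, apart from the Navier-Stokes equations. They also recalled that diffusivities are constant only in the dilute limit, and in general depend on the composition of the mixture. In two dimensions this dependence does not affect the bounds for the concentrations. These come from the free energy and from testing with powers of the concentrations, and use only upper and lower bounds for the diffusivities; see also \cite{CL,GH}.

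In three dimensions much less is known. Global weak solutions were obtained by Bothe, Fischer, Pierre and Rolland \cite{BFPR} for a fluid at rest and bounded diffusivities $D_i(t,x)$, and by Fischer and Saal \cite{FS} for the coupled system. Global regular solutions exist near equilibrium \cite{CILnear} and, for Darcy flow, for small data \cite{AG}. For large data the best results are those of Constantin, Ignatova and Lee \cite{CILfar} and of Lee \cite{Lee}. They bound the concentrations for constant diffusivities, if there are two species, or if all $D_i$ and all $|z_i|$ agree. One might expect boundedness in general, since like charges repel and the free energy is convex and decreasing. We know of no published example of a singularity.

We show that this expectation is wrong for composition-dependent diffusivities, and also in the class of diffusivities $D(t,x)$ of \cite{BFPR}. Thus the two-dimensional theory, in the generality in which its estimates hold, does not extend to three dimensions. The singularity forms in the interior, is caused by the Nernst-Planck equations, and occurs although all interactions are repulsive. We do not decide what happens for three or more species with constant diffusivities.

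Prescribing a singular solution and solving for the coefficients is a classical method for parabolic systems, as is writing the coefficients afterwards as functions of the solution; see Star\'a and John \cite{SJ} and Mooney \cite{Mo}. There the singularity comes from a coupling in the principal part. Here the principal part is diagonal and scalar, and the concentration must be driven against both diffusion and repulsion. We use the theorem of Marino and Spagnolo \cite{MS} to pass to scalar coefficients, and a topological shooting argument in the manner of \cite{BK,MZ} to pass to bounded domains.

After stating the model and the results, we recall the local theory in Section~\ref{local}. Section~\ref{aniso} constructs a self-similar profile with a matrix-valued diffusivity, and Section~\ref{scalar} makes the diffusivity scalar. In Section~\ref{comp} we add the fluid and express the diffusivities through the composition. Section~\ref{blow} transfers the singularity to bounded domains.

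\subsection{The mathematical model}
Let $\Omega\subset\R^3$ be a bounded smooth domain. With the normalization of \cite{BFS}, the velocity $u$, the concentrations $c=(c_1,\dots,c_N)$ and the potential $\phi$ satisfy
\begin{equation}\tag{$P$}
\left.\begin{aligned}
\pa_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=-\textstyle\sum_jz_jc_j\nabla\phi,\quad\divv u=0,\\
\pa_tc_i+\divv\big(c_iu-D_i(\nabla c_i+z_ic_i\nabla\phi)\big)&=0,\\
-\ep\Delta\phi&=\textstyle\sum_jz_jc_j
\end{aligned}\right\}
\end{equation}
in $\Omega$. On $\pa\Omega$ we impose, as part of ($P$),
\[
u=0,\qquad\pa_\nu c_i+z_ic_i\pa_\nu\phi=0,\qquad\pa_\nu\phi+\tau\phi=\xi .
\]
Here $\ep,\tau>0$ and $\xi\in C^\infty(\pa\Omega)$. Masses are conserved and the free energy decreases for any positive $D_i$. We take $z_1=\dots=z_N=1$ throughout.

\begin{definition}
A function $D\in C^\infty(\R^N)$ is an \emph{admissible diffusivity} if it is bounded from above and below by positive constants, equals $1$ for $\sum_jc_j\le1$, and depends only on the fractions $c_i/\sum_jc_j$ for $\sum_jc_j\ge2$.
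\end{definition}

\subsection{Main results}
We write $\|\cdot\|_p$ for Lebesgue norms, $B_r$ for the ball of radius $r$ about $0$, and $\jy=(1+|y|^2)^{1/2}$. The subscript $\sigma$ indicates solenoidal fields, and $K$ is a constant which may change from line to line. A \emph{strong solution} has $(u,c)\in W^{1,6}(I;L^6)\cap L^6(I;W^{2,6})$ on compact time intervals $I$.

\begin{theorem}\label{thm1}
There are $N\in\mathbb N$ and $\ep_0>0$ such that for every $\ep\in(0,\ep_0]$ there exist admissible diffusivities $D_1(c),\dots,D_N(c)$, a number $\beta>0$, and smooth profiles $C=(C_1,\dots,C_N)$ and $U$ on $\R^3$ with
\[
K^{-1}\jy^{-2}\le C_i(y)\le K\jy^{-2},\qquad|U(y)|\le K\jy^{-1},
\]
for which the following holds. Let $\Omega,\tau,\xi$ be arbitrary, let $x_0\in\Omega$, and let $\delta>0$, $u^b\in L^2_\sigma(\Omega)$ and $0\le c^b\in L^1(\Omega)^N$. Then there are $T\in(0,\delta)$ and initial data $u^0\in C^\infty_{0,\sigma}(\Omega)$, $0\le c^0\in C_0^\infty(\Omega)^N$ with
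\[
\|u^0-u^b\|_2+\|c^0-c^b\|_1<\delta,
\]
such that the strong solution of $(P)$ exists on $[0,T)$ and satisfies
\begin{multline}\label{asym}
\Big\|c(t)-\frac{\ep}{T-t}\,C\Big(\frac{\cdot-x_0}{\sqrt{T-t}}\Big)\Big\|_2
+\Big\|u(t)-\frac1{\sqrt{T-t}}\,U\Big(\frac{\cdot-x_0}{\sqrt{T-t}}\Big)\Big\|_6\\
\le K(T-t)^{-1/4+\beta}.
\end{multline}
In particular $\|c_i(t)\|_2$ grows like $(T-t)^{-1/4}$ for every $i$.
\end{theorem}

\begin{remark}
(a) With $u^b=0$ and $c^b=0$, blow-up occurs for arbitrarily small mass and kinetic energy.

(b) For a common valence $z\neq0$, replacing $\phi$ by $z\phi$ gives the same result for $\ep\le\ep_0z^2$. The proof also covers Stokes flow and a fluid at rest; one deletes the corresponding terms.

(c) The proof gives no useful value for $N$, nor for the ratio of the upper and lower bounds of the $D_i$.
\end{remark}

\begin{theorem}\label{thm2}
Let $N=1$. For every sufficiently small $\ep>0$ there is a positive $a\in C^\infty(\R^3)$, equal to $1$ outside a ball, such that the conclusions of Theorem~\ref{thm1} hold with
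\[
D_1(t,x)=a\Big(\frac{x-x_0}{\sqrt{T-t}}\Big).
\]
\end{theorem}

For a constant diffusivity $\|c_1(t)\|_2$ stays bounded in this situation, by \cite{Lee}.

The proofs can be outlined as follows. For $N=1$ and $U=0$, a profile solves
\begin{equation}\label{mueq}
\divv(aC\nabla\mu)=f:=C+\tfrac12y\cdot\nabla C,\qquad\mu:=\log C+\Phi,\qquad-\Delta\Phi=C.
\end{equation}
At a maximum of $\mu$ this forces $y\cdot\nabla\Phi\ge2$, so the profile cannot be radial. We take instead a radial cloud centred at a large distance $L$ from $y=0$. In the original variables it travels quickly towards $x_0$ while it shrinks. A deformation of size $1/L$ then changes the integrals of $f$ over the sets $\{\mu>k\}$ by an amount of order one, and we can make all of them negative. This is what is needed to solve \eqref{mueq} with a positive definite matrix in place of $a$. Homogenization yields a scalar $a$. We then split the cloud into $N$ species with slightly different diffusivities, so that the composition determines the point $y$. Finally, the profile has only finitely many unstable directions, and these are removed by the choice of the initial data.

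\section{Local in time well-posedness}\label{local}

\begin{proposition}\label{lwp}
Let $D_i(t,x,c)$ be smooth on $[t_0,t_1)\times\overline\Omega\times\R^N$ and bounded from above and below by positive constants. For $u^0\in C^\infty_{0,\sigma}(\Omega)$ and $0\le c^0\in C^\infty_0(\Omega)^N$, problem $(P)$ has a unique maximal strong solution on an interval $[t_0,t_*)$, and $c\ge0$. On compact subintervals it persists under, and depends continuously on, perturbations of the data in $W^{2,6}$. If $t_*<t_1$, then $\|c(t)\|_2+\|u(t)\|_6$ is unbounded on $[t_0,t_*)$.
\end{proposition}

\begin{proof}
The boundary conditions do not contain $D_i$, and the data are compatible with them. We use the contraction argument of \cite[Section 2]{BFS} with $p=6$, replacing $D_i\Delta$ by $D_i(t_0,x,c^0)\Delta$, which has maximal regularity \cite{DHP}. The solution class embeds into a H\"older space for $(c,\nabla c)$. Hence the new terms $(D_i-D_i|_{t=t_0})\Delta c_i$ and $\nabla D_i\cdot(\nabla c_i+c_i\nabla\phi)$ have small Lipschitz constants on short intervals. This gives existence, uniqueness and continuous dependence. Testing with the negative part of $c_i$ gives $c\ge0$.

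Suppose that $\|c\|_2+\|u\|_6$ is bounded. Then $c_i$ solves a linear conormal problem with bounded measurable diffusivity and a drift in $L^\infty(L^6)$. By the De Giorgi-Nash-Moser estimates \cite{LSU,Li}, $c$ is H\"older continuous up to $t_*$. So are $\nabla\phi$ and, by \eqref{stokes} below and a bootstrap, $u$. The Schauder estimates for conormal problems \cite{Li} make $\nabla c$ H\"older continuous. Maximal regularity now bounds the strong norm, and the solution continues.
\end{proof}

\section{A profile with anisotropic diffusion}\label{aniso}

Let $\EE\rho:=\frac{y}{4\pi|y|^3}*\rho$ be the field of a charge density $\rho$. The operator $\EE$ maps $L^2$ to $L^6$, and $L^2\cap L^4$ to $L^\infty$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{proposition}\label{tensor}
There are a smooth field $A$ of symmetric positive definite matrices, equal to $I$ outside a ball, and a positive $C\in C^\infty\cap H^1(\R^3)$ such that
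\[
C+\tfrac12y\cdot\nabla C+\divv J=0,\qquad J:=-A(\nabla C-C\,\EE C).
\]
The field $J$ has exactly one zero, all its other trajectories tend to infinity, and outside a ball it is a positive multiple of $y$.
\end{proposition}

We prescribe $\Phi$ and define $C,\mu,f$ as in \eqref{mueq}. For a regular value $k$ with compact superlevel set, the divergence theorem gives
\begin{equation}\label{F}
F(k):=\int_{\{\mu>k\}}f\,dy=\frac12\int_{\{\mu=k\}}(Cy+\nabla\Phi)\cdot n\,dS .
\end{equation}
Where $\Phi$ is radial we put $\La=-r\Phi'$ and $q=r^2C=\La+r\La'$. Then
\begin{equation}\label{rad}
r\mu'=rq'/q-2-\La,\qquad F=2\pi r^2\La'
\end{equation}
on spherical level sets. The formula for $F$ remains true if $\Phi$ is radial about another centre, because $\int n\,dS=0$.

\begin{lemma}\label{far}
For large $r$ there is a smooth $\La_\infty$ which satisfies $C\mu'=\La_\infty'/2$ and
\[
\La_\infty=1+O(r^{-2}),\qquad r^3\La_\infty'\to-6,\qquad r^2\La_\infty''\to0 .
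\]
The corresponding $C$ solves \eqref{mueq} with $a=1$.
\end{lemma}

\begin{proof}
With $\omega=-r\La'$ the equation reads $rq'=(2+\La)q-r^2\omega/2$, or
\[
\omega'=\Big(\frac r2+\frac{1+\La}r\Big)\omega-\frac{(2+\La)\La}r .
\]
We solve it in the form $\La=1+\int_r^\infty\omega(s)s^{-1}ds$, with
\[
\omega(r)=\int_r^\infty\exp\Big(-\int_r^s\Big(\frac\sigma2+\frac{1+\La}\sigma\Big)d\sigma\Big)\frac{(2+\La)\La}s\,ds .
\]
This is a contraction on $\{\sup_{r\ge r_0}|\La-1|\le1\}$ for large $r_0$. The formula gives $r^2\omega\to6$, and then the equation gives $rq'\to0$. Finally $f=(r^2\La')'/(2r^2)$ for radial functions, which proves the last statement.
\end{proof}

\begin{lemma}\label{cloud}
There is $\Phi\in C^\infty(\R^3)$ with $C>0$ such that
\begin{enumerate}
\item[(i)] $\mu$ has exactly one critical point $y_*$, a nondegenerate maximum;
\item[(ii)] $f(y_*)<0$, and $F(k)<0$ for all $k<\mu(y_*)$;
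\item[(iii)] outside a ball $\Phi$ is radial with $\La=\La_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: a radial cloud.} Choose a smooth radial $C_0$ with $C_0'<0$ for $r>0$, $C_0''(0)<0$, $C_0=r^{-2}$ for $r\ge1$, and $\int_0^1C_0r^2dr=1+m$ for some $m>0$. For $r\ge1$ we then have
\[
\La_0=1+m/r,\qquad\Phi_0=-\log r+m/r,\qquad\mu_0'\le-3/r .
\]
Moreover $\Phi_0',\mu_0'<0$ for $r>0$, and both have a simple zero at $0$. Choose a smooth $h>0$ on $(0,\infty)$, equal to $r^3$ near $0$ and to $m$ for $r\ge r_1$, such that
\[
\int_0^\infty\mu_0'\,(r^2\La_0'+h)\,dr=0 .
\]
This is possible for some $r_1>1$. Indeed, the integrand is $\mu_0'(h-m)$ for $r\ge1$, and $\int_1^\infty|\mu_0'|=\infty$. Hence there is a function $g$, vanishing for $r\ge r_1$, with
\begin{equation}\label{g}
r^2\Phi_0'^2g'=3\int_0^r\mu_0'\,(s^2\La_0'+h)\,ds .
\end{equation}
Near $0$ the right-hand side is odd, smooth and $O(r^5)$. So $g$ is a smooth radial function.

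\textit{Step 2: translation and deformation.} Let $\zeta=y-Le_3$, $r=|\zeta|$, $\eta=1/L$, and
\[
\Phi_\eta=\Phi_0+\eta\,g\,\pa_3\Phi_0=\Phi_0+\eta\,\Phi_1(r)\cos\vartheta,\qquad\Phi_1=g\Phi_0',
\]
as a function of $\zeta$. Then $C_\eta=C_0+\eta C_1\cos\vartheta$ and $\mu_\eta=\mu_0+\eta\mu_1\cos\vartheta+O(\eta^2)$, where $\mu_1=C_1/C_0+\Phi_1$. For small $\eta$ we have $C_\eta>0$ and (i), and
\[
f=C_\eta+\tfrac12\zeta\cdot\nabla C_\eta+\tfrac1{2\eta}\pa_3C_\eta .
\]
By the Morse lemma with parameters there are embeddings $\Xi_\eta$ of $\overline B_{r_1+1}$, smooth in $\eta$, with $\Xi_0=\mathrm{id}$ and $\mu_\eta\circ\Xi_\eta=\mu_0+\kappa(\eta)$. Here $\kappa'(0)=0$. The function
\[
G(\eta,r)=r^{-3}\int_{\Xi_\eta(B_r)}\eta f\,d\zeta
\]
is smooth for small $|\eta|$ and $0\le r\le r_1+1$, and $G(0,r)=0$. Thus $G/\eta\to\pa_\eta G(0,r)$ uniformly in $r$. To first order the sphere $\pa B_r$ is displaced by $-\eta\mu_1\cos\vartheta/\mu_0'$ in the normal direction. Therefore
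\begin{align*}
r^3\pa_\eta G(0,r)&=2\pi r^2\La_0'+\frac{2\pi r^2}3\Big(C_1-\frac{C_0'\mu_1}{\mu_0'}\Big)\\
&=2\pi r^2\La_0'+\frac{2\pi r^2}{3\mu_0'}(C_1\Phi_0'-C_0'\Phi_1).
\end{align*}
The operator $-\pa_r^2-\frac2r\pa_r+\frac2{r^2}$ maps $\Phi_1$ to $C_1$ and $\Phi_0'$ to $C_0'$. Hence
\[
r^2(C_1\Phi_0'-C_0'\Phi_1)=-(r^2\Phi_0'^2g')',
\]
and \eqref{g} gives $\pa_\eta G(0,r)=-2\pi h/r^3<0$, including at $r=0$. This proves (ii) for these level sets when $\eta>0$ is small. The remaining level sets are spheres about $Le_3$, on which $F=-2\pi m$. We fix $\eta$.

\textit{Step 3: recentring.} For large $R_1$ replace $\Phi_\eta$ by
\[
\chi(|y|/R_1)\,\Phi_\eta(y-Le_3)+(1-\chi(|y|/R_1))\,\Phi_0(|y|).
\]
In the variable $\hat y=y/R_1$, on $1/2\le|\hat y|\le3$, this is up to a constant a perturbation of $-\log|\hat y|$. It depends smoothly on $\alpha=L/R_1$ and $\gamma=m/R_1$. So $C>0$, and no critical point is created. By \eqref{F}, on the level sets that are affected, $F=R_1\hat F$ with $\hat F$ smooth in $\alpha$, $\gamma$ and the rescaled level. By reflection $\hat F$ is even in $\alpha$, and $\hat F=-2\pi\gamma$ for $\alpha=0$. Thus $F=-2\pi m+O(L^2/R_1)<0$.

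\textit{Step 4: the far field.} For $R_2\gg R_1$ replace $\La_0$ by
\[
\La=\chi(r/R_2)\La_0+(1-\chi(r/R_2))\La_\infty .
\]
For large $r$ both functions decrease and $\La_0>\La_\infty$, so $\La'<0$. Also $\La-1$, $r\La'$ and $r^2\La''$ are small. By \eqref{rad} we get $C>0$, $\mu'<0$ and $F<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tensor}]
Take $\Phi$ from Lemma~\ref{cloud}. By (iii), $C\in H^1$, $\mu\to-\infty$ and $\EE C=-\nabla\Phi$. We have to solve $\divv(AC\nabla\mu)=f$. Outside a ball $A=I$ does this.

Near $y_*$ we use coordinates with $\mu=\mu(y_*)-|\zeta|^2$. The equation becomes $\divv(S\zeta)=-\tilde f$ for a symmetric positive definite $S$, where $\tilde f$ is $f$ times the Jacobian. Let $\bar f$ be the average of $\tilde f$ over rotations, and $b(\zeta)=-\int_0^1\bar f(t\zeta)t^2dt$. Then $\divv(b\zeta)=-\bar f$ and $b(0)>0$. Let
\[
v=\int_0^\infty e^{t\Delta_{S^2}}(\tilde f-\bar f)\,dt,\qquad\text{so that}\quad\Delta_{S^2}v=\bar f-\tilde f .
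\]
The function $v$ is smooth also at $\zeta=0$, since $e^{t\Delta_{S^2}}$ averages over rotations with a density that converges exponentially to the uniform one. Put
\[
S=bI+\nabla v\otimes\zeta+\zeta\otimes\nabla v-2(\zeta\cdot\nabla v)I .
\]
Then $S\zeta=b\zeta+|\zeta|^2\nabla v-(\zeta\cdot\nabla v)\zeta$ has divergence $-\bar f+\Delta_{S^2}v=-\tilde f$, and $S$ is positive definite near $0$.

So $J=-AC\nabla\mu$ is defined on high and on low level sets of $\mu$, where its outward flux is $-F$. Extend it to a smooth field $J^0$ with $J^0\cdot\nabla\mu<0$ off $y_*$. Since $F<0$, multiplication by a positive function of $\mu$ makes the flux equal to $-F$ on every level set. Then $\varphi=\divv J^0+f$ is supported in a compact shell and has integral zero over every set $\{\mu>k\}$. By the coarea formula $\varphi/|\nabla\mu|$ has mean zero on every level set $\Sigma$, and $\Sigma$ is connected. Solve $\Delta_\Sigma w=-\varphi/|\nabla\mu|$ with mean zero and put $J=J^0+|\nabla\mu|\nabla_\Sigma w$. Then $\divv J=-f$, and still $J\cdot\nabla\mu<0$ off $y_*$.

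This inequality allows us to solve $-AC\nabla\mu=J$ locally with $A$ symmetric positive definite. The condition is convex in $A$, so a partition of unity gives $A$ globally. The trajectories of $J$ tend to infinity because $\mu$ decreases strictly along them.
\end{proof}

\section{Scalar diffusivities}\label{scalar}

Let $A$ be any bounded, symmetric, uniformly elliptic matrix field. For $g,h\in L^2(\R^3)^3$ let $w=\RR_A(g,h)\in H^1(\R^3)$ be the solution of
\[
w+\tfrac12y\cdot\nabla w=\divv\big(A(\nabla w-g)-h\big).
\]
This problem and its adjoint are coercive, because
\begin{equation}\label{coer}
\int w\,(w+\tfrac12y\cdot\nabla w)=\tfrac14\int w^2 .
\end{equation}
Existence follows by exhausting $\R^3$ with balls. The energy identity, uniqueness and duality are justified with the cut-offs $\chi(|y|/n)$, whose derivatives along $y$ are bounded. We have $\|w\|_{H^1}\le K(\|g\|_2+\|h\|_2)$, with $K$ depending only on the ellipticity bounds.

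We work in $X=H^{3/4}(\R^3)\subset L^2\cap L^4$. The map $(w,w')\mapsto w\,\EE w'$ is bounded from $X\times X$ to $L^2$. It is compact in each argument separately, as one sees by approximating the fixed factor by test functions and using Rellich's theorem. For a solution $C$ of $C=\RR_A(C\,\EE C,0)$, with field $E=\EE C$ and flux $J=-A(\nabla C-CE)$, the operators
\[
\KK_1w=\RR_A(wE,0),\qquad\KK_2w=\RR_A(wE+C\,\EE w,0)
\]
are therefore compact on $X$. The derivative of $p\mapsto\RR_{(1+p)A}(CE,0)$ at $p=0$ is $p\mapsto\RR_A(0,pJ)$. We call $C$ \emph{nondegenerate with respect to} a finite-dimensional space $\PP\subset C_0^\infty(\R^3)$ if both maps
\begin{equation}\label{nondeg}
X\times\PP\to X,\qquad(w,p)\mapsto w-\KK_jw-\RR_A(0,pJ),\qquad j=1,2,
\end{equation}
are onto.

\begin{lemma}\label{onto}
The profile of Proposition~\ref{tensor} is nondegenerate with respect to some $\PP$.
\end{lemma}

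\begin{proof}
The range of $I-\KK_j$ is closed and has finite codimension. So it suffices to show that the functions $\RR_A(0,pJ)$, $p\in C_0^\infty$, are dense in $X$. Let $\ell\in X^*$ annihilate them, and let $\psi\in H^1$ solve the adjoint problem with right-hand side $\ell$. Then $\int pJ\cdot\nabla\psi=0$ for all $p$, so $\psi$ is invariant under the flow of $J$. Outside a ball the trajectories are rays, and $\psi\in L^2$ must vanish there. Every nonstationary trajectory reaches this region. Hence $\psi=0$ and $\ell=0$.
\end{proof}

Recall that uniformly elliptic coefficients $A_n$ \emph{H-converge} to $A$ if the solutions of all Dirichlet problems, together with their fluxes, converge weakly. This convergence is local and metrizable. It is implied by convergence almost everywhere, and it is preserved under multiplication by a continuous positive function \cite{Ta}. We use the following result of Marino and Spagnolo \cite{MS}: \emph{on a bounded domain, every bounded, symmetric, uniformly elliptic $A$ is the H-limit of scalar coefficients which lie between two positive constants.}

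\begin{proposition}\label{scal}
There are $R>0$, a positive $a$ with $a-1\in C_0^\infty(B_R)$, and a positive $C\in C^\infty\cap H^1$ with $C=\RR_a(C\,\EE C,0)$. This solution is nondegenerate with respect to some $\PP\subset C^\infty_0(B_R)$. The field $\nabla\mu=\nabla C/C-\EE C$ does not vanish to infinite order at any point of $\overline B_R$.
\end{proposition}

\begin{proof}
Let $A,C,\PP$ be as in Lemma~\ref{onto}. Choose $R$ so that $B_{R-3}$ contains $y_*$, the support of $A-I$ and the supports of the elements of $\PP$. Let $\chi_1\in C^\infty_0(B_{R-1};[0,1])$ equal $1$ on $B_{R-2}$. Surjectivity is an open condition, so we may assume that $\PP$ consists of products of $\chi_1$ with polynomials.

Take scalars which H-converge to $A$ on $B_{R-3}$ and extend them by $1$. Mollify them with the heat kernel for sufficiently short times, call the results $b_n$, and put $a_n=1+\chi_1(b_n-1)$. Then $a_n$ H-converges to $A$, is analytic in $B_{R-2}$, and tends to $1$ smoothly on compact subsets of $\{|y|>R-3\}$.

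For $g\in L^2$ and small $p\in\PP$ we claim that
\begin{equation}\label{Hconv}
\RR_{(1+p)a_n}(g,0)\to\RR_{(1+p)A}(g,0)\quad\text{in }X .
\end{equation}
The functions $w_n$ on the left are bounded in $H^1$. The fields $\nabla w_n-g$ have a fixed curl, and their fluxes have divergences which are locally compact in $H^{-1}$. So the div-curl lemma, applied with the correctors of the H-convergent sequence, identifies the weak limit. Outside $B_R$ the difference $d_n$ of the two sides solves the homogeneous equation. Testing with $(1-\chi(|y|/R))^2d_n$ gives $\|d_n\|_2\le K\|d_n\|_{L^2(B_{2R})}\to0$. Interpolation proves \eqref{Hconv}.

Consider $\mathcal F_n(w,p)=w-\RR_{(1+p)a_n}(w\,\EE w,0)$, and the map $\mathcal F$ defined in the same way with $A$. Near $(C,0)$ these maps are bounded in $C^2$ uniformly in $n$, and $\mathcal F_n\to\mathcal F$ pointwise. In particular their derivatives in the finite-dimensional variable $p$ converge. The operators $\KK_1,\KK_2$ formed with $a_n$ converge in norm, since a strongly convergent sequence is composed with a fixed compact map. Now $\mathcal F(C,0)=0$ and $\mathcal F'(C,0)$ is onto. By the contraction mapping theorem, $\mathcal F_n$ has zeros $(C_n,p_n)\to(C,0)$. For large $n$ the maps \eqref{nondeg} remain onto for $a=(1+p_n)a_n$, with $\PP$ replaced by $\PP/(1+p_n)$.

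Testing with the negative part $C_n^-$ and using \eqref{coer} gives
\begin{equation}\label{pos}
\|C_n^-\|_{H^1}^2\le K\|\EE C_n\|_{L^6(\{C_n<0\})}\|C_n^-\|_{H^1}^2 .
\end{equation}
Since $C_n\to C>0$ in $X$, the factor on the right tends to $0$. Thus $C_n\ge0$ for large $n$. By elliptic regularity and the strong maximum principle, $C_n$ is smooth and positive.

On $\{R-5/2\le|y|\le R\}$ we have $C_n\to C$ in $C^1$ and $\EE C_n\to\EE C$ uniformly. Hence $\nabla\mu_n\ne0$ there for large $n$. In $B_{R-2}$ the function $C_n$ and its potential solve an elliptic system with analytic coefficients, so $\nabla\mu_n$ is analytic \cite{Mor}. It is not identically zero, and so it vanishes to finite order at most.
\end{proof}

\section{Composition-dependent diffusivities}\label{comp}

Let $a,C,R,\PP$ be as in Proposition~\ref{scal}, with field $E$ and flux $J=-aC\nabla\mu$. We first find out how the ratio of two concentrations responds to a small difference of their diffusivities. Let $\mathcal V$ be the linear space of all $\theta=w/C$, where $w\in H^1$ solves
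\begin{equation}\label{marker}
w+\tfrac12y\cdot\nabla w-\divv(a(\nabla w-wE))=-\divv(\vartheta J)
\end{equation}
for some $\vartheta\in C_0^\infty(B_R)$. Its elements are smooth.

\begin{lemma}\label{sep}
Let $y_1\in\overline B_R$.

(a) For every $v\in\R^3\setminus\{0\}$ there is $\theta\in\mathcal V$ with $v\cdot\nabla\theta(y_1)\ne0$.

(b) For every compact $\Gamma\not\ni y_1$ there is $\theta\in\mathcal V$ with $\theta(y_1)>\max_\Gamma|\theta|$.
\end{lemma}

\begin{proof}
Let $P$ be the first nonzero term in the Taylor series of $\mu-\mu(y_1)$ at $y_1$, and let $m\ge1$ be its degree. Let $\mathbb H=\{\zeta\cdot y_1<0\}$, or any open half-space through $0$ if $y_1=0$. For $\varphi\in C_0^\infty(\mathbb H)$ and small $r$, the function $\vartheta_r=r^{1-m}\varphi((y-y_1)/r)$ is supported in $B_R$, and $\|\vartheta_rJ\|_2=O(r^{3/2})$. By \eqref{nondeg} with $j=1$, we can solve \eqref{marker} with $\vartheta=\vartheta_r+p_r$, $p_r\in\PP$, in such a way that
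\[
\|w_r\|_{H^1}+|p_r|=O(r^{3/2}).
\]
Interior estimates give $w_r=O(r^{3/2})$ uniformly on $\Gamma$.

The functions $w_r(y_1+r\zeta)/r$ are bounded in $L^6$, and their gradients are bounded in $L^2$. By interior estimates they converge in $C^1_{loc}$ to the decaying solution of $-\Delta\hat w=C(y_1)\divv(\varphi\nabla P)$. Up to nonzero factors,
\[
\hat w(0)=\int\varphi\,\frac P{|\zeta|^3}\,d\zeta,\qquad v\cdot\nabla\hat w(0)=\int\varphi\,\nabla P\cdot\nabla\frac{v\cdot\zeta}{|\zeta|^3}\,d\zeta .
\]
We can choose $\varphi$ with $\hat w(0)>0$. Then $w_r(y_1)$ is of order $r$, and (b) follows. If the second integral vanished for all $\varphi$, we would have the polynomial identity $|\zeta|^2\pa_vP=3m(v\cdot\zeta)P$. It says that $P/|\zeta|^{3m}$ is constant on lines parallel to $v$. This function tends to $0$ at infinity, so $P=0$, a contradiction. This proves (a).
\end{proof}

By Lemma~\ref{sep} and compactness there are $\theta_1,\dots,\theta_{N-1}\in\mathcal V$, with associated $\vartheta_j$, such that $\Theta=(\theta_j)$ has the following properties:
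\begin{enumerate}
\item[(E1)] $\Theta$ is an immersion at every point of $\overline B_R$;
\item[(E2)] $\Theta(y)\neq\Theta(y')$ for $y\in\overline B_R$ and $y'\in\overline B_{R+1}\setminus\{y\}$;
\item[(E3)] for every $y\in\overline B_R$ there is $j$ with $\theta_j(y)>\max_{\pa B_{R+1}}\theta_j$.
\end{enumerate}
Here (E1) gives (E2) near the diagonal, and part (b) of the lemma gives it elsewhere. Together the three properties are open in $C^1(\overline B_{R+1})$. This fixes the number $N$ of Theorem~\ref{thm1}.

To include the fluid, note that the Coulomb force equals $\ep\divv(\nabla\phi\otimes\nabla\phi)$ up to a gradient. With the Helmholtz projection $\mathbb P$, define for a matrix field $\Sigma$
\[
\mathcal S\Sigma=\int_1^\infty e^{(\sigma-1)\Delta}\,\mathbb P\divv\big[\sigma^{-1}\Sigma(\cdot/\sqrt\sigma)\big]\,d\sigma .
\]
This is the profile of the self-similar Stokes flow driven by the stress with profile $\Sigma$. The kernel of $e^{t\Delta}\mathbb P\divv$ is bounded by $K(|x|+\sqrt t)^{-4}$. It follows that $\mathcal S$ maps $L^3\cap L^\infty$ to $X_1:=L^6\cap L^\infty$, and that $|\Sigma|\le\jy^{-2}$ implies $|\mathcal S\Sigma|\le K\jy^{-1}$. The full profile equations are
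\begin{equation}\label{full}
C_i=\RR_{a_i}(C_iE,C_iU),\quad E=\EE\textstyle\sum_jC_j,\quad U=\mathcal S(\ep E\otimes E-U\otimes U).
\end{equation}
With $\la=\sqrt{-t}$, a solution of \eqref{full} gives functions
\[
c^*=\la^{-2}C(x/\la),\qquad E^*=\la^{-1}E(x/\la),\qquad u^*=\la^{-1}U(x/\la),
\]
where now $C=(C_1,\dots,C_N)$. Then $(u^*,\ep c^*)$ solves the equations in $(P)$ on $(-\infty,0)\times\R^3$, with $-\nabla\phi=E^*$ and $D_i=a_i(x/\la)$.

\begin{proposition}\label{profile}
For $N$ as above, and also for $N=1$, and for all small $\ep>0$, system \eqref{full} has a smooth solution with positive $a_i\in1+C_0^\infty(B_R)$ and
\begin{equation}\label{decay}
K^{-1}\jy^{-2}\le C_i\le K\jy^{-2},\quad|\nabla C_i|\le K\jy^{-3},\quad|E|+|U|\le K\jy^{-1}.
\end{equation}
On compact subsets of $\{x\ne0\}$, the functions $c^*,E^*,u^*$ and the pressure $\pi^*$, as well as $\pa_tc^*$ and $\pa_tu^*$, are bounded with all spatial derivatives as $t\uparrow0$.

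For $N>1$ we have $a_i=\hat D_i(C)$. Here $\hat D_i$ is a smooth positive function of the ratios $c_j/c_N$, equal to $1$ outside a compact subset of $(0,\infty)^{N-1}$.
\end{proposition}

\begin{proof}
\textit{Existence.} Put $a_i=(1+p_i)a$, with $p_i$ in the span of $\PP$ and the $\vartheta_j$. Then \eqref{full} is a smooth equation for $(C_i,U,p_i)$, with $C_i\in X$ and $U\in X_1$. For $\ep=0$ it is solved by $U=0$, $p_i=0$, and each $C_i$ equal to $1/N$ times the scalar profile.

Let $(w_i,V,p_i)$ denote the variables of the linearization at this point. Its fluid component is the identity in $V$. For $V=0$, the sum of the remaining components is the map \eqref{nondeg} with $j=2$, applied to $(\sum w_i,\frac1N\sum p_i)$. Their differences are the map \eqref{nondeg} with $j=1$, applied to $(w_k-w_N,\frac1N(p_k-p_N))$. So the linearization is onto, with finite-dimensional kernel. The kernel contains the vector with $V=0$, $\sum w_i=0$, $\sum p_i=0$, $p_k-p_N=\vartheta_k$, and $w_k-w_N$ equal to $\theta_k/N$ times the scalar profile.

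The implicit function theorem gives a family of solutions depending smoothly on two small parameters $(\eta,\ep)$, whose $\eta$-derivative at $(0,0)$ is this vector. The $C_i$ are positive, by \eqref{pos} and the strong maximum principle. By elliptic regularity, for $\ep=0$,
\[
C_k/C_N=1+\eta\theta_k+o(\eta)\quad\text{in }C^1(\overline B_{R+1}).
\]
We fix a small $\eta>0$. Then $\Theta:=(C_k/C_N)_{k<N}$ satisfies (E1)--(E3) for $\ep=0$, and hence for small $\ep$. For $N=1$ we just take $\eta=0$.

\textit{Decay.} Outside $B_R$ all $C_i$ satisfy the same equation,
\[
\mathcal Mw:=w+\tfrac12y\cdot\nabla w+(U+E)\cdot\nabla w+\rho w-\Delta w=0,\qquad\rho=\textstyle\sum_jC_j .
\]
The operator $\mathcal M$ obeys the comparison principle for $H^1$ functions on exterior domains. This follows by testing with the positive part, since $\divv U=0$ and $\divv E=\rho\ge0$. As $U$ and $E$ are bounded,
\[
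\mathcal M(r^{-2}-r^{-5/2})\ge\tfrac14r^{-5/2}-Kr^{-3}>0
\]
for large $r$. Hence $C_i\le K\jy^{-2}$ and $|E|\le K\jy^{-1}$, uniformly for small $\ep$. Now $r^{-2}+r^{-5/2}$ is a subsolution for large $r$, which gives the lower bound. For small $\ep$ the Picard iteration for $U$ converges both in $X_1$ and in the norm $\sup\jy|U|$. Thus $|U|\le K\jy^{-1}$.

So $c^*,E^*,u^*$ are locally bounded in $\{x\neq0\}$ up to $t=0$, and there $c^*$ solves a heat equation with drift $E^*+u^*$. In the integral formulas for $E^*$, $u^*$ and $\pi^*$, the sources outside a neighbourhood of a given point contribute functions with bounded derivatives. The usual interior bootstrap therefore bounds all spatial derivatives. The equations then bound the time derivatives. By scaling, the bound for $\nabla c^*$ on $|x|=1$ is the bound for $\nabla C_i$ in \eqref{decay}.

\textit{Dependence on the composition.} Let $\kappa_k=\max_{\pa B_{R+1}}C_k/C_N$. By comparison, $C_k\le\kappa_kC_N$ outside $B_{R+1}$. Let $\Gamma\subset B_R$ be a compact set containing the supports of all $a_i-1$. By (E2) and (E3), $\Theta(\Gamma)$ has positive distance from $\Theta(\R^3\setminus B_R)$. By (E1) and (E2), $\Theta$ embeds $\overline B_R$. Hence $a_i\circ\Theta^{-1}$ extends from $\Theta(B_R)$ to a smooth positive function $\hat D_i$ that equals $1$ outside a small neighbourhood of $\Theta(\Gamma)$. It satisfies $\hat D_i\circ\Theta=a_i$ on all of $\R^3$.
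\end{proof}

We regard $\hat D_i$ as a function of $c$, homogeneous of degree zero and equal to $1$ outside the positive orthant. The admissible diffusivities of Theorem~\ref{thm1} are
\begin{equation}\label{D}
D_i(c)=1+\big(1-\chi(\textstyle\sum_jc_j)\big)\big(\hat D_i(c)-1\big),
\end{equation}
where $\chi$ is extended by $1$ to the negative axis.

\section{Blow-up in bounded domains}\label{blow}

We prove both theorems together. Let $x_0=0$, put the blow-up time at $t=0$, and set
\[
\la=\sqrt{-t}=e^{-s/2},\qquad y=x/\la .
\]
We write $c$ for $c/\ep$, so that $-\Delta\phi=\sum_jc_j$. By density we may assume that $u^b$ and $c^b$ are smooth and compactly supported in $\Omega\setminus\{0\}$. Choose $r_0$ so small that $\overline B_{2r_0}\subset\Omega$ does not meet their supports. With $\chi_0=\chi(|x|/r_0)$ put
\[
\bar c=\chi_0c^*+c^b,\qquad\bar u=\chi_0u^*-\mathcal B(\nabla\chi_0\cdot u^*)+u^b .
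\]
Here $\mathcal B$ is Bogovski\u\i's right inverse of the divergence on $B_{2r_0}\setminus\overline B_{r_0}$. By \eqref{decay},
\begin{equation}\label{close}
\|\bar c-c^b\|_1+\|\bar u-u^b\|_2^2\le Kr_0 .
\end{equation}
We fix $r_0$ so that these differences are small compared with $\delta$. Let $\bar\phi$ be the potential of $\bar c$ with the Robin condition. Then $\nabla\bar\phi+E^*$ is bounded on $\Omega$, uniformly in $t$, since $\bar c-c^*$ is bounded and $O(|x|^{-2})$.

For small $\la$, \eqref{D} gives $D_i(\bar c)=a_i(x/\la)$ in $B_{r_0}$. So $(\bar u,\bar c)$ satisfies the boundary conditions, and it satisfies the equations up to three kinds of error: bounded source terms, a flux of size $(|x|+\la)^{-2}$, and a stress of size $(|x|+\la)^{-1}$.

For a solution $(u,c)$ we introduce, as functions of $y\in\Omega/\la$,
\[
W=\la^2(c-\bar c),\qquad V=\la(u-\bar u),\qquad e=-\la\nabla_x(\phi-\bar\phi),
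\]
and $\bar C=\la^2\bar c$, $\bar U=\la\bar u$, $\bar E=-\la\nabla_x\bar\phi$. Then
\begin{equation}\label{pert}
\begin{aligned}
\pa_sW_i+W_i+\tfrac12y\cdot\nabla W_i&=\divv(D_i\nabla W_i+G_i)+f_i,\\
\pa_sV+\tfrac12V+\tfrac12y\cdot\nabla V-\Delta V+\nabla P&=\divv\Sigma+h,\qquad\divv V=0 .
\end{aligned}
\end{equation}
On the boundary, $V$ and the normal component of $D_i\nabla W_i+G_i$ vanish. With $\bar D_i$ denoting the diffusivity at $\bar c$,
\begin{align*}
G_i&=(D_i-\bar D_i)(\nabla\bar C_i-\bar C_i\bar E)-D_i(W_i\bar E+\bar C_ie+W_ie)\\
&\quad-\bar C_iV-W_i\bar U-W_iV+g_i,\\
\Sigma&=\ep(\bar E\otimes e+e\otimes\bar E+e\otimes e)-\bar U\otimes V-V\otimes\bar U-V\otimes V+\Sigma_0 .
\end{align*}
Rescaling the three kinds of error gives
\begin{equation}\label{err}
\|f\|_2+\|g\|_2+\|h\|_6+\|\Sigma_0\|_3\le Ke^{-s/4}.
\end{equation}
Regularity for the Robin problem gives $\|e\|_6+\|\nabla e\|_2\le K\|W\|_2$, which is invariant under scaling. We extend $\Psi=(W,V)$ and $e$ by zero, and put
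\begin{gather*}
Y=L^2(\R^3)^N\times L^6_\sigma(\R^3),\qquad\|\Psi\|=\|W\|_2+\|V\|_6,\\
|\Psi|_*=\|\jy^{-1}W\|_2+\|\jy^{-1}e\|_3+\|\jy^{-1}V\|_3\le K\|\Psi\| .
\end{gather*}

We shall use the following estimates for the Stokes operator $A_S$ on $\Omega$; see \cite{Gi}, the second being obtained by duality:
\begin{equation}\label{stokes}
\begin{gathered}
\|e^{-tA_S}v\|_6+t^{1/2}\|\nabla e^{-tA_S}v\|_6+t\|A_Se^{-tA_S}v\|_6\le K\|v\|_6,\\
\|e^{-tA_S}\mathbb P\divv\Sigma\|_6\le Kt^{-3/4}\|\Sigma\|_3 .
\end{gathered}
\end{equation}
They are invariant under dilation of the domain, and they hold on $\R^3$.

\begin{lemma}\label{basic}
Let $s'$ be large and $\|\Psi\|\le1$ on $[s',s]$. Then, with $\Gamma(\sigma)=|\Psi|_*+\|\Psi\|^2+e^{-\sigma/4}$,
\begin{equation}\label{main}
\|\Psi(s)\|\le Ke^{-(s-s')/6}\|\Psi(s')\|+K\Big(\int_{s'}^se^{-(s-\sigma)}\Gamma(\sigma)^6d\sigma\Big)^{1/6}.
\end{equation}
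\end{lemma}

\begin{proof}
An admissible diffusivity satisfies $|D_i-\bar D_i|\le K|c-\bar c|/(1+|\bar c|)$. By the two-sided bound in \eqref{decay},
\[
|\nabla\bar c|+|\bar c||\nabla\bar\phi|\le K(1+|\bar c|)/(|x|+\la).
\]
So the first term of $G_i$ is at most $K\jy^{-1}|W|$. In Theorem~\ref{thm2} it is absent. Since $\jy^{-1}\in L^6$, we obtain
\[
\|G\|_2\le K\Gamma+K\|\Psi\|\,\|W\|_3,\qquad\|\Sigma\|_3\le K\Gamma .
\]
We test the first equation with $W_i$ and use $\|W\|_3\le K\|W\|_2^{1/2}\|W\|_{H^1}^{1/2}$. The scaling terms contribute $\frac14\|W\|_2^2$, as in \eqref{coer}. Young's inequality gives, with some $d>0$,
\begin{equation}\label{energy}
\frac d{ds}\|W\|_2^2+\frac25\|W\|_2^2+d\|\nabla W\|_2^2\le K\Gamma^2 .
\end{equation}
Duhamel's formula in the original variables and \eqref{stokes} give
\[
\|V(s)\|_6\le Ke^{-(s-s')/4}\|V(s')\|_6+K\int_{s'}^s\frac{e^{-(s-\sigma)/4}}{(1-e^{-(s-\sigma)})^{3/4}}\,\Gamma(\sigma)\,d\sigma .
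\]
Now \eqref{main} follows from H\"older's inequality.
\end{proof}

Raise \eqref{main} to the sixth power and apply Gronwall's inequality and Proposition~\ref{lwp}. For every $\ell$ we find that, if $s'$ is large and $\|\Psi(s')\|$ is small, the solution exists on $[s',s'+\ell]$ and
\begin{equation}\label{gron}
\|\Psi(s)\|\le K_\ell\big(\|\Psi(s')\|+e^{-s'/4}\big)\quad\text{there.}
\end{equation}

The \emph{linearized problem} is \eqref{pert} on $\R^3$ with the following changes. We drop the errors and the quadratic terms, and replace $\bar C,\bar E,\bar U,D_i$ by $C,E,U,a_i$. We set $e=\EE\sum_jW_j$, and replace $D_i-\bar D_i$ by $\nabla\hat D_i(C)\cdot W$, or by $0$ for Theorem~\ref{thm2}. The estimates above give a contraction on short intervals. So this problem defines a semigroup $S(s)$ on $Y$, which satisfies \eqref{main} with $\Gamma=|\Psi|_*$. Distributional solutions with $\Psi\in L^\infty(Y)$ and $\nabla W\in L^2(L^2)$ are given by $S$, by uniqueness for the linear scalar and Stokes equations in this class.

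\begin{lemma}\label{compact}
Let $0<\beta<1/6$, $\ell>0$, $M>0$ and $s_n\to\infty$. Let $\Psi_n$ solve \eqref{pert} with $\|\Psi_n(s_n)\|\le Me^{-\beta s_n}$, and put $\hat\Psi_n(\sigma)=e^{\beta s_n}\Psi_n(s_n+\sigma)$. Then there are a subsequence and $\Psi_0\in Y$ such that
\begin{gather*}
\hat\Psi_n(\sigma)\rightharpoonup S(\sigma)\Psi_0\quad\text{for all }\sigma\in[0,\ell],\\
|\hat\Psi_n|_*\to|S(\cdot)\Psi_0|_*\quad\text{in }L^6(0,\ell).
\end{gather*}
The same holds for bounded sequences of solutions of the linearized problem.
\end{lemma}

\begin{proof}
By \eqref{gron} and \eqref{energy}, $\hat\Psi_n$ is bounded in $L^\infty(Y)$ and $\nabla\hat W_n$ in $L^2(L^2)$. By the equations, $\hat\Psi_n$ is equicontinuous in time against test functions. So a subsequence converges weakly at every time. The Aubin-Lions lemma makes $\hat W_n$ converge strongly in $L^2(L^2_{loc})$.

The fields $\hat e_n$ are curl free and bounded in $L^6$, with gradients bounded in $L^2$. At every time they converge in $L^3_{loc}$ to the field $\EE\sum_jW_j$ of the limit.

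For the velocity we dilate the original variables by the fixed factor $e^{s_n/2}$. By \eqref{stokes}, the normalized velocity satisfies
\[
v(t)=e^{-\kappa A_S}v(t-\kappa)+O(\kappa^{1/4})\quad\text{in }L^6 .
\]
For fixed $\kappa>0$ the first term is bounded in $W^{1,6}$, and Lipschitz in time with values in $L^6$. Hence $\hat V_n(\sigma)$ converges in $L^3_{loc}$ for $\sigma>0$. The weight $\jy^{-1}$ makes the tails in $|\cdot|_*$ uniformly small. This proves the convergence of $|\hat\Psi_n|_*$.

It remains to identify the limit. After multiplication by $e^{\beta s_n}$, the errors \eqref{err} and the quadratic terms tend to zero. The coefficients $D_i$ converge to $a_i$ boundedly and locally in measure. By the strong convergence of $\hat W_n$, the quotient $e^{\beta s_n}(D_i-\bar D_i)$ converges in $L^2_{loc}$ to $\nabla\hat D_i(C)\cdot W$. So the limit solves the linearized problem.
\end{proof}

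Let $\Psi_n$ be a weakly null sequence in the unit ball of $Y$. Lemma~\ref{compact} and \eqref{main} give $\limsup\|S(\ell)\Psi_n\|\le Ke^{-\ell/6}$, with $K$ independent of $\ell$. As $Y$ is reflexive, the measure of noncompactness of $S(\ell)$ is at most $Ke^{-\ell/6}$. By Nussbaum's formula \cite{Nu}, the spectrum of $S(1)$ outside the closed disc of radius $e^{-1/6}$ consists of isolated eigenvalues of finite multiplicity.

Choose $0<\beta<\beta'<1/6$ such that no point of the spectrum has modulus in $[e^{-\beta'},e^{-\beta}]$. Let $\Pi$ be the spectral projection for the part outside this annulus. Its range $Y_u$ has finite dimension, and for some $\beta''<\beta$ and all $\sigma\ge0$,
\begin{equation}\label{dich}
\|S(\sigma)(I-\Pi)\|\le Ke^{-\beta'\sigma},\qquad\|(S(\sigma)|_{Y_u})^{-1}\|\le Ke^{\beta''\sigma}.
\end{equation}
By density there is a linear map $Q:Y_u\to C_0^\infty(\R^3)^N\times C^\infty_{0,\sigma}(\R^3)$ with $\Pi Q=I$. We put $b(s)=e^{\beta s}\Pi\Psi(s)$.

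\begin{lemma}\label{step}
There are $\ell>0$, $M\ge\|Q\|$ and $s_*$ such that $\mathcal L:=e^{\beta\ell}S(\ell)|_{Y_u}$ satisfies $\|\mathcal Lb\|\ge3\|b\|$, and the following holds. If $s\ge s_*$ and $\|\Psi(s)\|\le Me^{-\beta s}$, then the solution exists up to $s+\ell$, and
\begin{enumerate}
\item[(a)] $\|b(s+\ell)-\mathcal Lb(s)\|\le1$;
\item[(b)] if $\|b(s+\ell)\|\le1$, then $\|\Psi(s+\ell)\|\le Me^{-\beta(s+\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound for $\mathcal L$ holds for large $\ell$, by \eqref{dich}. For any $\ell$ and $M$, existence follows from \eqref{gron}. Statement (a) holds for large $s$ by Lemma~\ref{compact}, since $\Pi$ has finite rank.

For (b), consider a sequence as in Lemma~\ref{compact} with $\|b_n(s_n+\ell)\|\le1$. Then $\|\Psi_0\|\le M$ and $\|\Pi S(\ell)\Psi_0\|\le e^{-\beta\ell}$. So \eqref{dich} gives
\[
\|S(\sigma)\Psi_0\|\le KMe^{-\beta'\sigma}+Ke^{-\beta\sigma},\qquad0\le\sigma\le\ell .
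\]
We pass to the limit in \eqref{main} and use $6\beta'<1$. The result is
\[
\limsup_{n\to\infty}e^{\beta\ell}\|\hat\Psi_n(\ell)\|\le K_1Me^{-(\beta'-\beta)\ell}+K_1,
\]
with $K_1$ independent of $\ell$ and $M$. Choose $\ell$ with $K_1e^{-(\beta'-\beta)\ell}\le1/3$, and $M\ge3K_1$. Then the right-hand side is less than $M$, so (b) cannot fail along a sequence $s_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
Let $s_0\ge s_*$ be large and $s_k=s_0+k\ell$. For $b_0$ in the closed unit ball of $Y_u$, solve $(P)$ with
\[
\Psi(s_0)=e^{-\beta s_0}Qb_0,
\]
and write $b_k=b(s_k)$. The functions $Qb_0$ are bounded and supported in a fixed ball, on which $C$ is bounded from below. So for large $s_0$ the data are smooth and compactly supported, and $c^0\ge0$. By \eqref{close} they are within $\delta$ of $(u^b,c^b)$, and $T=e^{-s_0}<\delta$.

If $Y_u=\{0\}$, Lemma~\ref{step}(b) applies at every step. Otherwise let $O_k$ be the open set of all $b_0$ with $\|b_j\|<1$ for $j\le k$. By induction and Lemma~\ref{step}(b), on $\overline O_k$ we have $\|\Psi(s_j)\|\le Me^{-\beta s_j}$ for $j\le k$. Hence $b_{k+1}$ is defined and continuous on $\overline O_k$.

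By Lemma~\ref{step}(a), $\|b_j\|=1$ implies $\|b_{j+1}\|\ge2$. Therefore $\|b_k\|=1$ on $\pa O_k$, and there $\|b_{k+1}-\mathcal Lb_k\|<\|\mathcal Lb_k\|$. Excision and homotopy invariance of the Brouwer degree give
\[
\deg(b_{k+1},O_{k+1},0)=\deg(b_{k+1},O_k,0)=\pm\deg(b_k,O_k,0).
\]
The degree is $1$ for $k=0$. So the compact sets $\overline O_k$ are nonempty and nested, and they have a common point $b_0$.

For this point the solution exists for all $s\ge s_0$, and \eqref{gron} gives $\|\Psi(s)\|\le Ke^{-\beta s}$. In the original variables,
\[
\|c-\bar c\|_2+\|u-\bar u\|_6=\la^{-1/2}\|\Psi\|\le K(-t)^{-1/4+\beta}.
\]
The differences $\bar c-c^*$ and $\bar u-u^*$ are bounded on $\Omega$. Shifting time by $T$ and restoring the factor $\ep$, we obtain \eqref{asym}.
\end{proof}

\end{document}
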